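\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\dv}{div}
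\DeclareMathOperator{\diag}{diag}

\title[Bulk-surface systems with Langmuir adsorption: a short proof]{A short proof of global well-posedness for bulk-surface systems with Langmuir type adsorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study reaction-diffusion-advection systems in a bounded domain of $\R^d$ which exchange mass with a reaction-diffusion system on the boundary. We give a short proof of the theorem of Augner and Bothe on global strong $\LL_p$-solutions, $p\ge\frac{d+2}{2}$, for Langmuir sorption and triangular reaction networks. It rests on a two-term polynomial energy and on a sublinear estimate for the sorption rate which follows from H\"older's inequality. Counterexamples show that the original statement needs two corrections: the intermediate sum condition must be linear, and $p=3$ requires a compatibility condition.
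\end{abstract}

\maketitle

\section{Introduction}

In a catalytic reactor, dissolved substances are carried to a wall, adsorb there, diffuse and react along the wall, and return to the fluid. The same sequence of steps takes place at cell membranes. Such processes lead to two parabolic systems, one in a domain $\Omega\subseteq\R^d$ and one on its boundary $\Sigma$, and the normal flux of the first is a source for the second. In Langmuir's model this flux is nonlinear, because adsorption slows down as the surface fills up.

B.~Augner and D.~Bothe \cite[Theorem 9.9]{AB}\footnote{Statements and numbering refer to the arXiv version of March 2023.} established global-in-time existence and uniqueness of strong $\WW_p^{(1,2)}$-solutions to this model for $p\ge\frac{d+2}{2}$, together with $\WW_q^{(1,2)}$-regularity at positive times for all $q<\infty$. The reaction rates may grow polynomially, provided that they have a \emph{triangular structure}. At the critical value $p=\frac{d+2}{2}$ the initial data may be unbounded.

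The purpose of this note is to give a short proof of their result, see Theorem~\ref{thm:main}. It is based on two observations.
\begin{enumerate}
\item Let $\vec w$ be the vector of partial sums of the concentrations given by the triangular structure, scaled by $\varepsilon,\varepsilon^2,\ldots,\varepsilon^N$. For large $K$ and small $\varepsilon$, the polynomial
\[
 |\vec w|^q+K\sum_i w_i^q
\]
is an energy density for the system. One application of Gronwall's lemma then bounds the bulk concentrations, their traces and the surface concentrations in $\LL_q$.
\item Once all $\LL_q$-norms are bounded, the norm of the sorption rate in the Neumann trace space grows \emph{sublinearly} with the norm of the solution. The same estimate gains integrability, so it yields existence, regularity up to $t=0$ and parabolic smoothing.
\end{enumerate}
Besides standard trace and embedding theorems, we quote only the Schauder--Tychonoff theorem and maximal regularity for scalar linear equations.

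Read literally, the statement in \cite{AB} is false in two cases. It admits arbitrary exponents $\mu^\Omega,\mu^\Sigma\ge0$ in the triangular condition, but solutions can blow up as soon as one of them exceeds $1$ (Example~\ref{ex:blowup}). Moreover, it imposes no compatibility condition for $p=3$, where one is needed (Example~\ref{ex:three}). We prove the theorem for all $\mu^\Omega,\mu^\Sigma\le1$ and all $p\ge\frac{d+2}{2}$, with a necessary and sufficient compatibility condition at $p=3$.

\section{A brief overview of related work}

For systems in the bulk phase alone, triangular reaction networks are traditionally treated by the duality method, for which we refer to M.~Pierre's survey \cite{Pierre}. D.~Bothe, M.~K\"ohne, S.~Maier and J.~Saal \cite{BKMS} adapted it to a catalytic pore with a regularised Langmuir law. The proof in \cite{AB} continues this line. It constructs local solutions by means of multiplication theorems in anisotropic spaces, and extends them using duality estimates in dual trace norms and an $\LL_p$--$\LL_q$-iteration.

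A second line of research uses polynomial energies, see S.~Kouachi \cite{Kouachi} and S.~Abdelmalek and S.~Kouachi \cite{AK}. The work closest to ours is that of J.~Morgan and B.Q.~Tang \cite{MT}. For smooth domains, constant diffusivities, no advection and bounded data with $p>d$, their theorem already gives global classical solutions under our structural assumptions. Under a mass control condition it also covers certain superlinear intermediate sums, which we do not consider; see also \cite{YT}. Their proof combines the local theory of \cite{SM}, the multinomial energies
\[
 \sum_{|\beta|=q}\binom{q}{\beta}\prod_{i=1}^N\theta_i^{\beta_i^2}c_i^{\beta_i}
\]
with inductively chosen $\theta_i$ in the bulk, a duality argument on the surface, and a final $\LL_\infty$-estimate. A recent account of the field is given in \cite{HT}.

We take from these papers the idea of looking for a homogeneous polynomial which is compatible both with the reactions and with diffusion. The latter property is a strict form of the diffusive convexity of \cite{FHM}. Our polynomial has two parameters, needs no induction over the species, and is used in both phases. We are not aware of an earlier use of it, although the scaling which makes a triangular matrix almost diagonal is a textbook device. Approximation by bounded rates is also standard, cf.\ \cite{FMTY,HTT}, and our estimate for the sorption rate is an elementary inequality of Gagliardo--Nirenberg type, cf.\ \cite{BM}. Together, these tools make a local existence theory, a blow-up criterion, duality, multiplication theorems and uniform $\LL_\infty$-estimates unnecessary.

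Sections~\ref{sec:model} and~\ref{sec:linear} fix the model and recall the linear theory. The two observations above are proved in Section~\ref{sec:aux}. We construct solutions in Section~\ref{sec:existence} and complete the proof in Section~\ref{sec:global}.

\section{Model and standing assumptions}
\label{sec:model}

Let $\Omega\subseteq\R^d$ be a bounded $\CC^2$-domain with boundary $\Sigma$ and outer normal $\vec\nu$. We take $d\ge2$; the degenerate case $d=1$ is treated in Remark~\ref{rem:one}. The unknown $\vec u=(\vec c,\vec c^\Sigma)$ consists of $N$ bulk and $N$ surface concentrations. On $\Sigma$, the symbol $\vec u$ stands for $(\vec c|_\Sigma,\vec c^\Sigma)$. For $i=1,\ldots,N$ and $t>0$, the system reads
\begin{equation}\tag{RDASS}\label{eq:sys}
\begin{aligned}
 \partial_tc_i+\vec v\cdot\nabla c_i-\dv(d_i\nabla c_i)&=r_i^\Omega(\vec c)&&\text{in }\Omega,\\
 \partial_tc_i^\Sigma-\dv_\Sigma(d_i^\Sigma\nabla_\Sigma c_i^\Sigma)&=r_i^\Sigma(\vec c^\Sigma)+s_i(\vec u)&&\text{on }\Sigma,\\
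 -d_i\partial_{\vec\nu}c_i&=s_i(\vec u)&&\text{on }\Sigma,\\
 \vec u(0)&=\vec u^0=(\vec c^0,\vec c^{\Sigma,0}).
\end{aligned}
\end{equation}
The rates $\vec r^\Omega,\vec r^\Sigma:\R_+^N\to\R^N$ and $\vec s:\R_+^{2N}\to\R^N$ are defined on closed orthants, so solutions are understood to be non-negative. We put $\vec D=\diag(d_i)$ and $\vec e=(1,\ldots,1)^{\mathsf T}$. Inequalities between vectors hold componentwise, and $|\cdot|$ is the Euclidean norm.

\begin{assumption}[Regularity, growth and structure]\label{ass}
The diffusivities $d_i\in\CC^1(\overline\Omega)$ and $d_i^\Sigma\in\CC^1(\Sigma)$ take values in $[\delta,1/\delta]$ for some $\delta>0$, and $\vec v\in\LL_\infty((0,T)\times\Omega;\R^d)$ for all $T>0$. There are $M,m\ge1$ with the following properties.
\begin{enumerate}
\item Polynomial bounds: with $\omega(\vec y):=M(1+|\vec y|)^m$, each $\vec F\in\{\vec r^\Omega,\vec r^\Sigma,\vec s\}$ satisfies
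\begin{equation}\tag{$A_P$}\label{AP}
 |\vec F(\vec y)|\le\omega(\vec y),\qquad
 |\vec F(\vec y)-\vec F(\vec y')|\le\big(\omega(\vec y)+\omega(\vec y')\big)|\vec y-\vec y'|.
\end{equation}
\item Quasi-positivity:
\begin{equation}\tag{$A_N$}\label{AN}
 r_i^\Omega\ge0,\ s_i\le0\ \text{ if }c_i=0,\qquad
 r_i^\Sigma\ge0,\ s_i\ge0\ \text{ if }c_i^\Sigma=0.
\end{equation}
\item Linear bound on the sorption rate:
\begin{equation}\tag{$A_B$}\label{AB}
 |\vec s(\vec y)|\le M(1+|\vec y|).
\end{equation}
\item Triangular structure: there are lower triangular matrices $\vec Q^\Omega,\vec Q^\Sigma\in\R_+^{N\times N}$ with strictly positive diagonals such that
\begin{equation}\tag{$A_S$}\label{AS}
 \vec Q^\Omega\vec r^\Omega(\vec y)\le M(1+|\vec y|)\vec e,\qquad
 \vec Q^\Sigma\vec r^\Sigma(\vec y)\le M(1+|\vec y|)\vec e.
\end{equation}
\end{enumerate}
\end{assumption}

Assumption~\ref{ass} is in force throughout, except in Example~\ref{ex:blowup}.

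\begin{example}[The setting of \cite{AB}]
The Langmuir law with positive constants,
\[
 s_i(\vec c,\vec c^\Sigma)=k_i^{\mathrm{ad}}c_i(1-\theta)^+-k_i^{\mathrm{de}}c_i^\Sigma,
 \qquad\theta=\frac1{c_S^\Sigma}\sum_j\sigma_jc_j^\Sigma,
\]
satisfies \eqref{AP}, \eqref{AN} and \eqref{AB}. So does its variant with $c_i^\Sigma/c_i^{\Sigma,\infty}$ in place of $\theta$. In \cite[Assumption 5.1]{AB}, the velocity is bounded on finite time intervals, and the reaction rates are quasi-positive and locally Lipschitz with polynomially bounded derivatives, which gives \eqref{AP}. Finally, \eqref{AS} is \cite[Assumption 9.2]{AB} for $\mu^\Omega,\mu^\Sigma\le1$; these exponents are the powers of $1+|\vec y|$ admitted there.
\end{example}

\section{On the linear $\LL_p$-theory}
\label{sec:linear}

Fix $T\in(0,\infty)$ and let $\Omega_T=(0,T)\times\Omega$ and $\Sigma_T=(0,T)\times\Sigma$. Constants may depend on $T$, and we omit target spaces. With $\WW_q^{(\beta/2,\beta)}:=\WW_q^{\beta/2}(0,T;\LL_q)\cap\LL_q(0,T;\WW_q^\beta)$ and $q\in(1,\infty)$, we use
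\begin{alignat*}{2}
 \E_q&=\WW_q^{(1,2)}(\Omega_T)\times\WW_q^{(1,2)}(\Sigma_T)\qquad&&\text{(solution space)},\\
 \G_q&=\WW_q^{(\frac12-\frac1{2q},\,1-\frac1q)}(\Sigma_T)&&\text{(Neumann trace space)},\\
 \I_q&=\WW_q^{2-2/q}(\Omega)\times\WW_q^{2-2/q}(\Sigma)&&\text{(phase space)}.
\end{alignat*}
The spaces $\E_q$ and $\I_q$ decrease as $q$ increases, and $\I_2=\HH^1(\Omega)\times\HH^1(\Sigma)$. The following norms include the trace of $\vec c$:
\[
 \|\vec u\|_\ell:=\|\vec c\|_{\LL_\ell(\Omega)}+\|\vec u\|_{\LL_\ell(\Sigma)},\qquad
 \|\vec u\|_{\ell,T}:=\|\vec c\|_{\LL_\ell(\Omega_T)}+\|\vec u\|_{\LL_\ell(\Sigma_T)}.
\]
We need these standard trace and embedding results, cf.\ \cite{DHP07,PS}.
\begin{enumerate}
\item[(E1)] $\E_q\hookrightarrow\CC([0,T];\I_q)$.
\item[(E2)] The maps $\vec u\mapsto\partial_{\vec\nu}\vec c\in\G_q$ and $\vec u\mapsto\vec u|_\Sigma\in\WW_q^{(\beta/2,\beta)}(\Sigma_T)$, $0<\beta<1$, are bounded on $\E_q$.
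\item[(E3)] Weakly convergent sequences in $\E_q$ converge with respect to $\|\cdot\|_{q,T}$.
\item[(E4)] If $p\ge\frac{d+2}2$, then $\|\vec u\|_\ell\le C_\ell\|\vec u\|_{\I_p}$ for all $\ell<\infty$.
\end{enumerate}
The last one is Sobolev's theorem, as $\WW_p^{2-2/p}(\Omega)$ and its trace space $\WW_p^{2-3/p}(\Sigma)$ both have the Sobolev index $2-\frac{d+2}p\ge0$.

Let (L) denote the linear problem obtained from \eqref{eq:sys} by replacing the first three right-hand sides with given functions $\vec f$, $\vec f^\Sigma$ and $\vec g$. It consists of $2N$ uncoupled scalar problems. The following result is classical, see \cite[Theorem 2.1]{DHP07} and \cite[Theorem 8.2]{DHP03} for the bulk and \cite[Section 6.4]{PS} for the surface. (In $\CC^2$-charts the surface operators have continuous coefficients, which suffices for localisation.)

\begin{theorem}[Maximal regularity]\label{thm:MR}\leavevmode
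\begin{enumerate}
\item[(i)] Let $q\in(1,\infty)\setminus\{3\}$ and $(\vec f,\vec f^\Sigma,\vec g,\vec u^0)\in\LL_q(\Omega_T)\times\LL_q(\Sigma_T)\times\G_q\times\I_q$. If $q>3$, assume that $-\vec D\partial_{\vec\nu}\vec c^0=\vec g|_{t=0}$. Then \textup{(L)} has a unique solution in $\E_q$, and its norm is at most a constant times the norm of the data.
\item[(ii)] If $\vec f$, $\vec f^\Sigma$ and $\vec g$ vanish and $\vec u^0\in\I_3$, then \textup{(L)} has a solution in $\E_3$ if and only if $\vec c^0$ lies in the real interpolation space
\[
 \X:=\big(\LL_3(\Omega),\{\vec a\in\WW_3^2(\Omega):\partial_{\vec\nu}\vec a=0\}\big)_{2/3,3}.
\]
\end{enumerate}
\end{theorem}

\section{Auxiliary estimates for the reaction and sorption terms}
\label{sec:aux}

We begin with the energy density.

\begin{lemma}[Polynomial energy]\label{lem:H}
Let $q\ge4$ be an even integer and let $\vec Q\in\R_+^{N\times N}$ be lower triangular with strictly positive diagonal. There are a homogeneous polynomial $H$ of degree $q$ and constants $\kappa,C>0$ such that, for all $\vec y\in\R_+^N$ and $\vec\xi\in\R^N$,
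\begin{enumerate}
\item[(a)] $H(\vec y)\ge\kappa|\vec y|^q$;
\item[(b)] $\vec\xi\cdot H''(\vec y)\vec D\vec\xi\ge\kappa|\vec y|^{q-2}|\vec\xi|^2$ for every $\vec D=\diag(d_i)$ with $d_i\in[\delta,1/\delta]$;
\item[(c)] $H'(\vec y)\cdot\vec\xi\le C\lambda|\vec y|^{q-1}$ whenever $\vec Q\vec\xi\le\lambda\vec e$ and $\lambda\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $H(\vec y):=G(\vec P\vec y)$, where
\[
 G(\vec w):=\frac1q|\vec w|^q+\frac K{q(q-1)}\sum_iw_i^q,\qquad
 \vec P:=\diag(\varepsilon,\varepsilon^2,\ldots,\varepsilon^N)\,\vec Q.
\]
Properties (a) and (c) hold for all $K,\varepsilon>0$. Indeed, $\vec P$ is invertible, and
$H'(\vec y)\cdot\vec\xi=\sum_i\varepsilon^i(\partial_iG)(\vec P\vec y)(\vec Q\vec\xi)_i$ with $0\le(\partial_iG)(\vec P\vec y)\le C|\vec y|^{q-1}$.

For (b), let $|\vec w|=1$ and $\vec\eta\in\R^N$. By the Cauchy--Schwarz inequality,
\begin{align*}
 \vec\eta\cdot G''(\vec w)\vec D\vec\eta
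 &=\sum_id_i(1+Kw_i^{q-2})\eta_i^2+(q-2)\Big(\sum_iw_i\eta_i\Big)\Big(\sum_id_iw_i\eta_i\Big)\\
 &\ge\sum_i\Big(\delta+\delta Kw_i^{q-2}-\frac{qN}\delta w_i^2\Big)\eta_i^2 .
\end{align*}
Either $\frac{qN}\delta w_i^2\le\frac\delta2$, or $w_i^2$ lies in $[\frac{\delta^2}{2qN},1]$. We may therefore fix $K$ so large that every bracket in the last line is at least $\frac\delta2$.

The matrix $\vec Q\vec D\vec Q^{-1}$ is lower triangular with diagonal $\vec D$, and
\[
 (\vec P\vec D\vec P^{-1})_{ij}=\varepsilon^{i-j}(\vec Q\vec D\vec Q^{-1})_{ij}.
\]
Hence $\vec P\vec D\vec P^{-1}=\vec D+O(\varepsilon)$, uniformly in $\vec D$. For small $\varepsilon$ it follows that
\[
 \vec\eta\cdot G''(\vec w)\vec P\vec D\vec P^{-1}\vec\eta\ge\frac\delta4|\vec w|^{q-2}|\vec\eta|^2,
\]
first for $|\vec w|=1$ and then for all $\vec w$ by homogeneity. The choice $\vec w=\vec P\vec y$, $\vec\eta=\vec P\vec\xi$ gives (b).
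\end{proof}

\begin{lemma}[$\LL_q$-bounds]\label{lem:Lq}
Let $q\ge4$ be an even integer. Every bounded solution $\vec u\in\E_2$ of \eqref{eq:sys} satisfies
\[
 \|\vec u\|_{q,T}\le C\big(1+\|\vec c^0\|_{\LL_q(\Omega)}+\|\vec c^{\Sigma,0}\|_{\LL_q(\Sigma)}\big),
\]
where $C$ depends on the rates only through $M$, $\vec Q^\Omega$ and $\vec Q^\Sigma$ in \eqref{AB} and \eqref{AS}.
\end{lemma}

\begin{proof}
Let $H_\Omega$ and $H_\Sigma$ be the polynomials of Lemma~\ref{lem:H} for $\vec Q^\Omega$ and $\vec Q^\Sigma$, and let
\[
 \mathcal E(t):=\int_\Omega H_\Omega(\vec c)+\int_\Sigma H_\Sigma(\vec c^\Sigma).
\]
Since $\vec u$ is bounded, we may test the equations with $H_\Omega'(\vec c)$ and $H_\Sigma'(\vec c^\Sigma)$. We use (b) for the diffusion terms, and (c), \eqref{AS} and (a) for the reaction terms. This gives
\[
 \mathcal E'+\kappa\int_\Omega|\vec c|^{q-2}|\nabla\vec c|^2
 \le C(1+\mathcal E)+C\int_\Omega|\vec c|^{q-1}|\nabla\vec c|
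 +\int_\Sigma\big(H_\Sigma'(\vec c^\Sigma)-H_\Omega'(\vec c)\big)\cdot\vec s(\vec u),
\]
where the middle term on the right comes from advection. By \eqref{AB}, the last integrand is at most $C(1+|\vec c|^q+|\vec c^\Sigma|^q)$. The trace inequality in $\WW_1^1(\Omega)$, applied to $|\vec c|^q$, and Young's inequality yield, for every $\eta>0$,
\[
 \int_\Sigma|\vec c|^q+\int_\Omega|\vec c|^{q-1}|\nabla\vec c|
 \le C\int_\Omega\big(|\vec c|^q+|\vec c|^{q-1}|\nabla\vec c|\big)
 \le\eta\int_\Omega|\vec c|^{q-2}|\nabla\vec c|^2+C_\eta\mathcal E.
\]
For small $\eta$ we obtain $\mathcal E'+\int_\Sigma|\vec c|^q\le C(1+\mathcal E)$. The claim follows from Gronwall's lemma and (a).
\end{proof}

Next, we estimate the sorption rate in $\G_q$. The two important features are that $\alpha<1$ and that $q$ may exceed $r$.

\begin{lemma}[Sublinear trace estimate]\label{lem:trace}
Let $1<r\le q<r+1$. There are $\alpha\in(0,1)$, $\ell\in(q,\infty)$ and $C>0$ with the following property. If $\vec u\in\E_r$, and if $\vec g,W\in\LL_\ell(\Sigma_T)$ with $W\ge0$ satisfy
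\[
 |\vec g(z)-\vec g(z')|\le\big(W(z)+W(z')\big)|\vec u(z)-\vec u(z')|
\]
for all $z,z'\in\Sigma_T$ outside a null set, then
\[
 \|\vec g\|_{\G_q}\le C\|\vec g\|_{\LL_\ell}+C\|\vec g\|_{\LL_\ell}^{1-\alpha}\|W\|_{\LL_\ell}^\alpha\|\vec u\|_{\E_r}^\alpha .
\]
In particular, by \eqref{AP}, every non-negative $\vec u\in\E_r$ satisfies
\begin{equation}\label{eq:sub}
 \|\vec s(\vec u)\|_{\G_q}\le C\big(1+\|\vec u\|_{m\ell,T}\big)^m\big(1+\|\vec u\|_{\E_r}^\alpha\big).
\end{equation}
\end{lemma}

\begin{proof}
For $z=(t,\vec x)$ and $z'=(t',\vec x')$, put $\rho=|t-t'|^{1/2}+|\vec x-\vec x'|$. Let $\mathfrak m$ be the symmetric measure on $\Sigma_T\times\Sigma_T$ which is the sum of
\[
 \frac{\dd t\dd t'\dd\sigma(\vec x)}{|t-t'|}\ \text{ on }\{\vec x=\vec x'\}
 \qquad\text{and}\qquad
 \frac{\dd t\dd\sigma(\vec x)\dd\sigma(\vec x')}{|\vec x-\vec x'|^{d-1}}\ \text{ on }\{t=t'\}.
\]
We abbreviate $h=h(z)$ and $h'=h(z')$. For $0<\beta<1$, the Slobodetskii seminorm of $h$ in $\WW_q^{(\beta/2,\beta)}(\Sigma_T)$ is $\|\rho^{-\beta}(h-h')\|_{\LL_q(\mathfrak m)}$. Integrating first over $z'$, we also see that
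\begin{equation}\label{eq:kernel}
 \|\rho^\varepsilon h'\|_{\LL_\ell(\mathfrak m)}=\|\rho^\varepsilon h\|_{\LL_\ell(\mathfrak m)}\le C_{\varepsilon,\ell}\|h\|_{\LL_\ell(\Sigma_T)}
 \qquad\text{for }\varepsilon>0.
\end{equation}
Since $\gamma:=1-\frac1q<\frac rq\le1$, we can choose $\alpha\in(\gamma,\frac rq)$ and then $\beta\in(0,1)$ with $\varepsilon:=\alpha\beta-\gamma>0$. Define $\ell$ by $\frac1\ell=\frac1q-\frac\alpha r>0$. The hypothesis gives
\[
 \frac{|\vec g-\vec g'|}{\rho^\gamma}
 \le\big(\rho^\varepsilon(|\vec g|+|\vec g'|)\big)^{1-\alpha}
 \big(\rho^\varepsilon(W+W')\big)^\alpha
 \Big(\frac{|\vec u-\vec u'|}{\rho^\beta}\Big)^\alpha .
\]
Now apply H\"older's inequality with $\frac1q=\frac{1-\alpha}\ell+\frac\alpha\ell+\frac\alpha r$. Use \eqref{eq:kernel} for the first two factors and (E2) for the third.
\end{proof}

\section{Existence and uniqueness of non-negative solutions}
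\label{sec:existence}

In this section, $p\ge\frac{d+2}2$ and $\vec u^0\in\I_p$ is non-negative. Note that $p\ge2$. We construct a solution on the whole interval $(0,T)$ in the space $\E_2$, where no compatibility condition arises.

\begin{lemma}[Existence]\label{lem:ex}
System \eqref{eq:sys} has a solution $\vec u\in\E_2$ with $\|\vec u\|_{\ell,T}<\infty$ for all $\ell<\infty$.
\end{lemma}

\begin{proof}
For $n\ge1$, let $\pi_n$ project each component of a vector onto $[0,n]$. We replace $\vec u^0$ by $\pi_n\vec u^0$, which increases neither its $\HH^1$- nor its $\LL_\ell$-norms, and each rate $\vec F$ by
\[
 \vec F_n(\vec y):=\Big(1-\frac{|\pi_n\vec y|}n\Big)^+\vec F(\pi_n\vec y).
\]
These functions are defined on the whole space and satisfy \eqref{AP} with $2\omega\circ\pi_n$ in place of $\omega$. In particular, they are globally Lipschitz. They also satisfy \eqref{AB} and \eqref{AS} with unchanged constants.

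\emph{Step 1: the truncated problem.}
For $\vec u\in\E_2$, let $\Phi(\vec u)\in\E_2$ solve (L) with the data
\[
 \big(\vec r_n^\Omega(\vec c),\ \vec r_n^\Sigma(\vec c^\Sigma)+\vec s_n(\vec u),\ \vec s_n(\vec u),\ \pi_n\vec u^0\big).
\]
By Theorem~\ref{thm:MR} and Lemma~\ref{lem:trace} with $q=r=2$ and $W=2\omega(\pi_n\vec u)$, the map $\Phi$ is well defined and
\begin{equation}\label{eq:Phi}
 \|\Phi(\vec u)\|_{\E_2}\le C\big(1+\|\pi_n\vec u\|_{m\ell,T}\big)^m\big(1+\|\vec u\|_{\E_2}^\alpha\big),
\end{equation}
with $C$, $\ell$ and $\alpha<1$ independent of $n$. As the components of $\pi_n\vec u$ lie in $[0,n]$, a large closed ball of $\E_2$ is mapped into itself. In the weak topology this ball is compact and metrisable. If $\vec u_k\rightharpoonup\vec u$ in the ball, the corresponding data converge in $\LL_2$ by (E3). Every weak cluster point of $\Phi(\vec u_k)$ thus solves the linear problem which defines $\Phi(\vec u)$, and hence equals $\Phi(\vec u)$. So $\Phi$ is weakly continuous on the ball, and the Schauder--Tychonoff theorem provides a fixed point $\vec u_n$.

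\emph{Step 2: positivity and boundedness.}
Write $\vec u_n=(\vec c,\vec c^\Sigma)$ and test the equation for $c_i$ with $\phi:=c_i-\pi_nc_i$. Where $\phi>0$, the truncated rates vanish. Where $\phi<0$, we have $r_{n,i}^\Omega\ge0$ and $s_{n,i}\le0$ by \eqref{AN}. Therefore
\[
 \frac12\ddt\int_\Omega\phi^2+\delta\int_\Omega|\nabla\phi|^2\le\|\vec v\|_\infty\int_\Omega|\phi||\nabla\phi|,\qquad\phi(0)=0.
\]
Young's inequality and Gronwall's lemma give $\phi=0$. The same argument applies to $c_i^\Sigma$, so that $\vec u_n=\pi_n\vec u_n$.

\emph{Step 3: passage to the limit.}
By Step 2, Lemma~\ref{lem:Lq} applies to the truncated system. Together with (E4), it bounds $\|\vec u_n\|_{\ell,T}$ independently of $n$, for every $\ell<\infty$. Now \eqref{eq:Phi} reads
\[
 \|\vec u_n\|_{\E_2}\le C\big(1+\|\vec u_n\|_{\E_2}^\alpha\big),
\]
so $(\vec u_n)$ is bounded in $\E_2$. By (E3), a subsequence converges weakly in $\E_2$, and a.e.\ on $\Omega_T$ and $\Sigma_T$, to some $\vec u\ge0$. The $\LL_\ell$-bounds pass to $\vec u$ by Fatou's lemma. The truncated rates at $\vec u_n$ are bounded in $\LL_2$ and converge a.e., hence weakly, to the original rates at $\vec u$. Since also $\pi_n\vec u^0\to\vec u^0$ in $\LL_2$, the limit solves \eqref{eq:sys}.
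\end{proof}

\begin{lemma}[Uniqueness]\label{lem:un}
Any two solutions $\vec u,\tilde{\vec u}\in\E_p$ satisfy
\[
 \|\vec u-\tilde{\vec u}\|_{2,T}\le C\|\vec u(0)-\tilde{\vec u}(0)\|_{\LL_2(\Omega)\times\LL_2(\Sigma)},
\]
where $C$ depends on the solutions only through a bound for their $\E_p$-norms.
\end{lemma}

\begin{proof}
Let $\vec z=\vec u-\tilde{\vec u}$. We write $\|\cdot\|$ for the norm of $\LL_2(\Omega)\times\LL_2(\Sigma)$ and $\nabla\vec z$ for the pair of bulk and surface gradients. By (E1) and (E4), the Lipschitz factors in \eqref{AP}, evaluated at the two solutions, are bounded in $\LL_d(\Omega)$ and $\LL_d(\Sigma)$, uniformly in time. Testing the difference of the equations with $\vec z$ and using H\"older's inequality, we find
\[
 \frac12\ddt\|\vec z\|^2+\delta\|\nabla\vec z\|^2\le C\|\vec z\|\|\nabla\vec z\|+C\|\vec z\|_k^2,\qquad k=\frac{2d}{d-1}.
\]
Since $k(d-2)<2(d-1)$, the space $\HH^1(\Omega)$ maps compactly into $\LL_k(\Omega)$ and $\LL_k(\Sigma)$, and $\HH^1(\Sigma)$ maps compactly into $\LL_k(\Sigma)$. Ehrling's inequality thus gives $\|\vec z\|_k^2\le\eta\|\nabla\vec z\|^2+C_\eta\|\vec z\|^2$ for every $\eta>0$. Hence $\ddt\|\vec z\|^2+\|\vec z\|_k^2\le C\|\vec z\|^2$, and Gronwall's lemma applies.
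\end{proof}

\section{Global-in-time well-posedness}
\label{sec:global}

Two examples explain where our hypotheses differ from the wording of \cite{AB}. In both, $\Omega$ is the unit ball, $N=1$, $\vec v=0$, the diffusivities equal $1$, and $s=c(1-c^\Sigma)^+-c^\Sigma$.

\begin{example}[Blow-up for superlinear intermediate sums]\label{ex:blowup}
Let $\mu>1$. The data $c^0=\frac12|\vec x|^2$ and $c^{\Sigma,0}=1$ are smooth and satisfy $-\partial_{\vec\nu}c^0=s(c^0,c^{\Sigma,0})$.

First take $r^\Omega(y)=y^\mu$ and $r^\Sigma(y)=y$. The source in the surface equation is non-negative, so $c^\Sigma\ge1$ and $s\le0$. By Jensen's inequality, the mean value $a(t)$ of $c$ satisfies $a'\ge a^\mu$ with $a(0)>0$, and so it blows up in finite time. If instead $r^\Omega=0$ and $r^\Sigma(y)=y+y^\mu$, the mean value of $c^\Sigma$ satisfies the same inequality. Thus neither $\mu^\Omega>1$ nor $\mu^\Sigma>1$ can be admitted without further hypotheses.
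\end{example}

\begin{example}[The exponent $p=3$]\label{ex:three}
Let $c^0=0$ and $c^{\Sigma,0}=1$, and suppose that there is a solution in $\E_3$. The extension of $c$ by zero lies in $\WW_3^{(1,2)}((-T,T)\times\Omega)$, so $\partial_{\vec\nu}c\in\WW_3^{1/3}(-T,T;\LL_3(\Sigma))$ by (E2). However, $\partial_{\vec\nu}c$ vanishes for $t<0$, and $\partial_{\vec\nu}c=-s\to1$ in $\LL_2(\Sigma)$ as $t\downarrow0$. This is a contradiction, because $\int_0^\varepsilon\int_{-\varepsilon}^0(t-t')^{-2}\dd t'\dd t=\infty$.
\end{example}

\begin{definition}[Compatible data]\label{def:comp}
Let $\vec u^0\in\I_p$ be non-negative. As in \cite{AB}, every such datum is called \emph{compatible} if $p<3$, and for $p>3$ we require $-\vec D\partial_{\vec\nu}\vec c^0=\vec s(\vec u^0)$. For $p=3$ we require $\vec c^0-\vec a\in\X$ for some $q\in(3,4)$ and some
\begin{equation}\label{eq:a}
 \vec a\in\WW_q^{2-2/q}(\Omega)\quad\text{with}\quad-\vec D\partial_{\vec\nu}\vec a=\vec s(\vec u^0).
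\end{equation}
\end{definition}

The condition for $p=3$ excludes no datum for which the theorem could hold, see Remark~\ref{rem:three}.

\subsection{The global result and its proof}

\begin{theorem}[Global-in-time well-posedness]\label{thm:main}
Let Assumption~\ref{ass} hold and let $p\in[\frac{d+2}2,\infty)$. For every non-negative, compatible $\vec u^0\in\I_p$, system \eqref{eq:sys} has a unique global solution
\[
 \vec u\in\WW^1_{p,\mathrm{loc}}\big([0,\infty);\LL_p(\Omega)\times\LL_p(\Sigma)\big)
 \cap\LL_{p,\mathrm{loc}}\big([0,\infty);\WW_p^2(\Omega)\times\WW_p^2(\Sigma)\big).
\]
For every $q\in(1,\infty)$, it satisfies
\[
 \vec u\in\WW^1_{q,\mathrm{loc}}\big((0,\infty);\LL_q(\Omega)\times\LL_q(\Sigma)\big)
 \cap\LL_{q,\mathrm{loc}}\big((0,\infty);\WW_q^2(\Omega)\times\WW_q^2(\Sigma)\big).
\]
\end{theorem}

\begin{proof}
Fix $T>0$ and let $\vec u\in\E_2$ be given by Lemma~\ref{lem:ex}. By \eqref{AP}, all rates evaluated at $\vec u$ lie in every $\LL_q$ with $q<\infty$. By \eqref{eq:sub}, on $(0,T)$ and on each subinterval,
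\begin{equation}\label{eq:gain}
 \vec u\in\E_r\quad\Longrightarrow\quad\vec s(\vec u)\in\G_q\qquad\text{for }2\le r\le q<r+1.
\end{equation}
Moreover, $\vec s(\vec u)\in\CC([0,T];\LL_2(\Sigma))$ with initial value $\vec s(\vec u^0)$, by (E1) and \eqref{AB}.

\emph{Step 1: regularity up to $t=0$ for $p\neq3$.}
Let $\vec u\in\E_r$, and let $q\le p$ with $q\ne3$ be as in \eqref{eq:gain}. We regard $\vec u$ as a solution of (L). Its data satisfy the hypotheses of Theorem~\ref{thm:MR}(i) for the exponent $q$; note that $q>3$ occurs only if $p>3$. So (L) has a solution in $\E_q$, and by uniqueness in $\E_2$ this solution is $\vec u$. Starting from $r=2$, we reach $\vec u\in\E_p$ in finitely many steps.

\emph{Step 2: the case $p=3$.}
The argument of Step 1 gives $\vec u\in\E_r$ for all $r<3$, so $\vec s(\vec u)\in\G_q$ for all $q\in(3,4)$. Given $q$ and $\vec a$ as in \eqref{eq:a}, let $\hat{\vec u}\in\E_q$ solve (L) with the same right-hand sides as $\vec u$, but with the initial value $(\vec a,0)$. Then $\vec u-\hat{\vec u}$ solves the homogeneous problem. Theorem~\ref{thm:MR}(ii) and uniqueness in $\E_2$ show that
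\begin{equation}\label{eq:iff}
 \vec u\in\E_3\quad\Longleftrightarrow\quad\vec c^0-\vec a\in\X.
\end{equation}
Hence $\vec u\in\E_3$ for compatible data.

\emph{Step 3: parabolic smoothing.}
Suppose that $\vec u$ is of class $\E_r$ on $(\tau,T)$ for every $\tau\in(0,T)$, and let $q\ne3$ be as in \eqref{eq:gain}. On $(\tau,T)$, the function $(t-\tau)\vec u$ solves (L) with zero initial value and sources in $\LL_q$. Its Neumann datum $(t-\tau)\vec s(\vec u)$ lies in $\G_q$ and vanishes at $t=\tau$. As in Step 1, $(t-\tau)\vec u$ is of class $\E_q$. Since $\tau$ is arbitrary, our supposition holds with $q$ in place of $r$. By induction it holds for all $q<\infty$.

Finally, by Lemma~\ref{lem:un}, the solution in $\E_p$ is unique. The solutions for different $T$ therefore extend one another and define a unique global solution.
\end{proof}

The same estimates give continuous dependence on the data.

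\begin{corollary}[Continuous dependence]
If $p\ne3$, then for every $T>0$ the map $\vec u^0\mapsto\vec u$ is continuous from the non-negative, compatible data in $\I_p$ to $\E_p$.
\end{corollary}

\begin{proof}
Let $\vec u_j^0\to\vec u^0$ in $\I_p$. The bounds in Lemma~\ref{lem:ex} and in Step 1 are uniform on bounded sets of data, so $(\vec u_j)$ is bounded in $\E_p$ and in every norm $\|\cdot\|_{\ell,T}$. By Lemma~\ref{lem:un} and interpolation, $\vec u_j\to\vec u$ in each of the latter norms. Hence the rates converge in every $\LL_\ell$. Apply Lemma~\ref{lem:trace} with $q=r=p$ to $\vec g_j=\vec s(\vec u_j)-\vec s(\vec u)$, with the pair $(\vec u_j,\vec u)$ in place of $\vec u$ and $W=\omega(\vec u_j)+\omega(\vec u)$. It gives $\vec g_j\to0$ in $\G_p$. Now apply Theorem~\ref{thm:MR}(i) to $\vec u_j-\vec u$.
\end{proof}

\begin{remark}[Necessity of the condition for $p=3$]\label{rem:three}
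Let $p=3\ge\frac{d+2}2$, let $\vec u\in\E_3$ be any solution, and let $q\in(3,4)$. Then $\vec s(\vec u)\in\G_q$ by (E1), (E4) and \eqref{eq:sub}. Solve (L) in $\E_q$ with $\vec g(t)=\frac tT\vec s(\vec u(T-t))$ and all other data zero. The bulk component at time $T$ is a function $\vec a$ which satisfies \eqref{eq:a}. The proof of \eqref{eq:iff} then gives $\vec c^0-\vec a\in\X$.
\end{remark}

\begin{remark}[The case $d=1$]\label{rem:one}
Here $\Sigma$ consists of two points and there is no surface diffusion. Theorem~\ref{thm:main} remains true. For $p\ge\frac32$, every $\vec u\in\E_p$ has $\vec c\in\LL_2(0,T;\HH^1(\Omega))$ and $\|\vec u\|_{\ell,T}<\infty$ for all $\ell<\infty$. In Lemma~\ref{lem:un}, replace Ehrling's inequality by $\|c\|_{\LL_\infty}^2\le C\|c\|_{\LL_2}\|c\|_{\HH^1}$. Gronwall's lemma then only requires the Lipschitz factors to lie in $\LL_2(\Omega_T)$ and $\LL_2(\Sigma_T)$, as they do. For $p\ge2$ nothing else changes.

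For $\frac32\le p<2$, approximate $\vec u^0$ in $\I_p$ by smooth non-negative data. The corresponding $\E_2$-solutions are bounded functions. Lemma~\ref{lem:Lq}, estimate \eqref{eq:sub} with $q=r=p$ and Theorem~\ref{thm:MR} bound them uniformly in $\E_p$, and the limit is taken as in Lemma~\ref{lem:ex}. The smoothing argument starts from $r=p$ and uses uniqueness for (L) in $\E_p$.
\end{remark}

\end{document}
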